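\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}

\newcommand{\NEb}{\overline{\mathrm{NE}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Cone and contraction theorems for a successive blowup]{A short proof of the cone and contraction theorems for a successive blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}
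\subjclass[2020]{Primary 14E30; Secondary 14C20, 14E05}
\keywords{cone of curves, extremal contraction, blowup}

\begin{document}

\begin{abstract}
Let $\tilde X\to X$ be a successive blowup of a normal variety along centers of codimension at least two with simple normal crossings, none of which contains a later one.
Using toric Mori theory, Masamura showed that finitely many elementary curves generate $\NEb(\tilde X/X)$ and that relatively nef Cartier divisors are relatively base-point-free.
We deduce both theorems, in every characteristic, from one short argument about linear relations among $0$--$1$ vectors.
No toric geometry is needed.
The argument also shows that every contracted curve is numerically a sum of elementary curves in its own fiber.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The general cone and contraction theorems \cite{KollarMori} concern only the part of the cone of curves on which a log canonical divisor is negative.
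For toric morphisms the whole cone is understood, through the work of Reid, Batyrev, Fujino--Sato and Cox--von Renesse \cite{Reid,Batyrev,FujinoSato,CvR}.
Masamura \cite{Masamura} recently applied this theory to successive blowups.
Blowups along two centers had served earlier to construct small contractions, in Kawamata's examples \cite{Kawamata} and in the work of Masamura--Yoshida \cite{MasamuraYoshida}.
The purpose of this paper is to prove Masamura's theorems directly.

Let $\pi\colon\tilde X\to X$ be obtained by blowing up $Z_1\subseteq X$, then the strict transform of $Z_2$, and so on up to $Z_n$.
Write $E_1,\dotsc,E_n$ for the exceptional divisors, pulled back to $\tilde X$, and put $C_i=E_i\cdot C$ for a contracted curve $C$.
Following \cite{Masamura}, we call $C$ \emph{elementary} if the first nonzero entry $C_{i_0}$ of $(C_1,\dotsc,C_n)$ and the entries after it satisfy
\begin{equation}\label{eq:elementary}
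C_{i_0}=-1,\qquad -\#\{h<i\mid C_h=1\}\le C_i\le1\quad(i>i_0).
\end{equation}
The main theorem is the following.

\begin{thm}[{\cite[Theorem~1.1]{Masamura}}]\label{intro:cone}
Over an algebraically closed field, let $Z_1,\dotsc,Z_n$ be subvarieties of a normal variety $X$ with simple normal crossings, such that $\operatorname{codim}Z_i\ge2$ for all $i$ and $Z_h\not\supseteq Z_i$ for $h<i$.
Then finitely many classes of elementary curves generate $\NEb(\tilde X/X)$.
In particular, each extremal ray contains such a class.
\end{thm}

We prove slightly more: every curve in a fiber of $\pi$ is numerically equivalent to a sum of elementary curves in that fiber, with positive \emph{integer} coefficients (Theorem~\ref{thm:sum}).
The contraction theorem comes from the same decomposition.

\begin{thm}[{\cite[Theorems~1.2 and~1.3]{Masamura}}]\label{intro:contract}
Under the same hypotheses, the following hold.
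\begin{enumerate}
\item Every $\pi$-nef Cartier divisor is $\pi$-base-point-free.
\item Every face $F$ of $\NEb(\tilde X/X)$ can be contracted over $X$.
If $-\sum a_iE_i$ is an integral supporting divisor of $F$, then all $a_i\ge0$, and the target is the normalized blowup of $\bigcap_i\Ic_{Z_i}^{a_i}$.
\end{enumerate}
\end{thm}

For completeness, we also derive the other two principal results of \cite{Masamura} by standard arguments.

\begin{thm}[{\cite[Theorems~1.5 and~1.4]{Masamura}}]\label{intro:flip}
Under the same hypotheses, the following hold.
\begin{enumerate}
\item The $\Oc_X$-algebra $\Rc=\bigoplus_{m\in\ZZ^n}\pi_*\Oc_{\tilde X}(\sum m_iE_i)$ is finitely generated.
\item A small face contraction $g$ has a $D$-flip whenever $D$ is $\RR$-Cartier and $-D$ is $g$-ample.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{intro:cone} in \cite{Masamura}, the only earlier one we know of, identifies $\pi$ \'etale locally with a sequence of star subdivisions.
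It invokes two toric cone theorems from \cite{CvR}, one for wall curves and one for primitive relations.
It then follows a wall curve through the subdivisions, case by case, and transfers the result back to $\tilde X$.
Base-point-freeness requires a further toric theorem from \cite{FujinoSato}.

Our proof needs none of these three theorems, and it follows no curve through the tower of blowups.
Near a fiber, we append the strict transforms of the coordinate hypersurfaces to the list $E_1,\dotsc,E_n$.
A simple covering condition then tells which of these divisors meet in the fiber (Lemma~\ref{lem:strata}).
This is the only geometric input.
We consider all integer vectors that satisfy the obvious necessary conditions for being the intersection numbers of a curve with these divisors.
If such a vector is not the sum of two others, its positive entries must equal $1$.
The pigeonhole principle gives the rest of \eqref{eq:elementary}, and also exhibits a curve with these intersection numbers, cut out by $\dim X-1$ of the divisors (Proposition~\ref{prop:key}).

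Several ideas come from the toric literature, although we use none of its results.
Our admissible sets correspond to the cones of Masamura's fan, and the induction in Lemma~\ref{lem:strata} is the usual combinatorics of a blowup (cf.\ \cite{FeichtnerKozlov}).
Splitting a relation whose negative part lies in a cone is an idea of Kresch \cite[\S2]{Kresch}, also used in \cite{CvR}.
For an extremal class on a smooth projective toric variety, the conclusion of Step~1 of Proposition~\ref{prop:key} is due to Reid \cite{Reid}; see \cite[Theorem~1.5]{Casagrande}.
Casagrande \cite[\S4]{Casagrande} showed that the classes with this property generate the semigroup of effective classes on such a variety.
Lemma~\ref{lem:split} uses a lexicographic normal form, as for toric ideals \cite{Sturmfels}.
Our contribution is the covering condition, the observation that a single splitting already yields Reid's property, and the pigeonhole argument.

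\subsubsection*{Organization of the paper}
Section~\ref{sec:setup} contains the definitions.
Sections~\ref{sec:local} and~\ref{sec:cone} contain the entire proof of Theorem~\ref{intro:cone}.
Theorems~\ref{intro:contract} and~\ref{intro:flip} are proved in Sections~\ref{sec:contractions} and~\ref{sec:cox}, respectively.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{Notation and conventions}

The ground field is algebraically closed, of any characteristic.
Varieties and curves are integral, and subvarieties are closed.
For a set $S$ of indices, $\one_S$ is the vector with entries $1$ on $S$ and $0$ elsewhere.
Inequalities between vectors are meant entrywise.

Our terminology for cones of curves is that of \cite{KollarMori}.
A \emph{supporting divisor} of a face $F$ is a relatively nef divisor whose zero set in the cone is $F$.
A \emph{contraction} of $F$ is a projective morphism $g$ over the base, with $g_*\Oc=\Oc$, whose contracted curves are exactly those with class in $F$.
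Suppose that $g\colon\tilde X\to Y$ is small and $-D$ is $g$-ample.
A \emph{$D$-flip} is then a small projective birational morphism $Y^+\to Y$ from a normal variety on which the strict transform of $D$ is $\RR$-Cartier and ample over $Y$.

\subsection{Successive blowups}

\begin{setting}\label{set:main}
Let $X$ be a normal variety of dimension $d$.
Let $Z_1,\dotsc,Z_n$ be subvarieties of codimension at least two, with $Z_h\not\supseteq Z_i$ for $h<i$.
We assume that they have \emph{simple normal crossings}: for each closed point $p\in\bigcup Z_i$, the ring $\Oc_{X,p}$ has a regular system of parameters such that the ideal of each $Z_i$ through $p$ is generated by some of these parameters.

Put $X^{(0)}=X$, and let $\pi_i\colon X^{(i)}\to X^{(i-1)}$ be the blowup of the strict transform of $Z_i$.
We write $\pi\colon\tilde X=X^{(n)}\to X$ for the composite, and $E_i$ for the total transform on $\tilde X$ of the exceptional divisor of $\pi_i$.
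\end{setting}

\section{Local coordinates and admissible sets}\label{sec:local}

In this section, we determine how the exceptional divisors and the coordinate hypersurfaces meet in a fiber of $\pi$.

\begin{setting}\label{set:local}
In Setting~\ref{set:main}, fix a closed point $p\in\bigcup Z_i$.
A center that misses $p$ contributes an entry $C_i=0$ for every curve $C$ over $p$, and such entries do not affect \eqref{eq:elementary}.
We therefore shrink $X$ around $p$, discard these centers, and renumber the others in order.
We may assume that $X$ is affine, with \'etale coordinates $x_1,\dotsc,x_d$ whose only common zero is $p$, and that $\Ic_{Z_i}=(x_j\mid j\in J_i)$ for subsets $J_i\subseteq\{1,\dotsc,d\}$.

We treat the coordinate hypersurfaces as $d$ further centers, placed last.
Thus we put $N=n+d$ and $J_{n+j}=\{j\}$, and let $E_{n+j}\subseteq\tilde X$ be the strict transform of $\{x_j=0\}$.
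The hypotheses on the $Z_i$ give
\begin{equation}\label{eq:order}
J_h\not\subseteq J_i\qquad(1\le h<i\le N).
\end{equation}
Finally, let $v_i=\one_{J_i}\in\ZZ^d$, so that $v_{n+1},\dotsc,v_N$ is the standard basis.
\end{setting}

\begin{defi}
For $S\subseteq\{1,\dotsc,N\}$ and $1\le h\le N$, let
\[
J_h(S)=J_h\setminus\bigcup_{i\in S,\ i>h}J_i
\]
be the part of $J_h$ not covered by later members of $S$.
We call $S$ \emph{admissible} if $J_h(S)\ne\emptyset$ for every $h\in\{1,\dotsc,N\}$.
\end{defi}

Subsets of admissible sets are admissible.
By \eqref{eq:order}, so is every set with at most one element.
For any $S$, we have $J_{n+j}(S)=\{j\}$, and the sets $J_i(S)$ with $i\in S$ are pairwise disjoint.

\begin{lem}\label{lem:strata}
In Setting~\ref{set:local}, the following hold.
\begin{enumerate}
\item The variety $\tilde X$ is smooth, the divisors $E_1,\dotsc,E_N$ are smooth and meet transversely, and $\Div(\pi^*x_j)=\sum_{i:\,j\in J_i}E_i$.
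\item The set $\Phi_S=\pi^{-1}(p)\cap\bigcap_{i\in S}E_i$ is nonempty if and only if $S$ is admissible, and it is then connected.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$.
For $n=0$, every $S$ is admissible and $\Phi_S=\{p\}$.
For $n\ge1$, denote the corresponding objects on $X^{(n-1)}$ by $E'_i$ $(i\ne n)$ and $\Phi'_S$.
Put
\[
K=\{n+j\mid j\in J_n\},\qquad Z=\bigcap_{i\in K}E'_i.
\]
By transversality, $Z$ is smooth and has no component inside an $E'_i$ with $i\notin K$.
It agrees with $Z_n$ away from $E'_1\cup\dots\cup E'_{n-1}$, so it is the center of $\pi_n$.
The standard charts of the blowup show that smoothness and transversality persist, and that $\pi_n^*E'_i$ equals $E_i+E_n$ for $i\in K$ and $E_i$ otherwise.
This gives (1).

The fiber of $\pi_n$ over a point of $Z$ is a projective space, whose coordinate hyperplanes are cut out by the $E_i$ with $i\in K$.
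If $K\subseteq S$, then both $\Phi_S$ and $J_n(S)$ are therefore empty.
If $K\not\subseteq S$, then $J_n(S)\ne\emptyset$, and $\pi_n$ maps $\Phi_S$ onto $\Phi'_{S'}$, where
\[
S'=\begin{cases}S&n\notin S,\\ (S\setminus\{n\})\cup K&n\in S.\end{cases}
\]
This map is proper, and its fibers are points or linear spaces, hence connected.
Since $J_h(S')=J_h(S)$ for all $h\ne n$, assertion (2) follows by induction.
\end{proof}

The proof shows that each center is smooth and is contained in no earlier exceptional divisor.
Hence, in Setting~\ref{set:main}, the variety $\tilde X$ is normal and $E_1,\dotsc,E_n$ are its exceptional prime divisors.
If $D$ is Cartier on $\tilde X$, then $\pi_*D$ is Cartier, because $X$ is smooth along the centers, and
\begin{equation}\label{eq:divisor}
D=\pi^*\pi_*D+\sum_{i=1}^nm_iE_i\qquad(m_i\in\ZZ).
\end{equation}
In particular, intersecting with $E_1,\dotsc,E_n$ embeds $N_1(\tilde X/X)$ in $\RR^n$.

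\begin{lem}\label{lem:basis}
In Setting~\ref{set:local}, let $S$ be a maximal admissible set.
Then $\#S=d$, and the $v_i$ with $i\in S$ form a basis of $\ZZ^d$.
\end{lem}

\begin{proof}
Given $j$, let $i$ be the least index with $J_i(S)=\{j\}$; such indices exist, since $n+j$ is one.
Adjoining $i$ to $S$ leaves $J_h(S)$ unchanged for $h\ge i$.
For $h<i$, it removes at most $j$ from $J_h(S)\ne\{j\}$.
Thus $S\cup\{i\}$ is admissible, and $i\in S$.
The disjoint nonempty sets $J_i(S)$, $i\in S$, are therefore exactly the $d$ singletons.
So the matrix of the $v_i$, $i\in S$, is unitriangular after a permutation of the coordinates.
\end{proof}

\section{Elementary generators of the cone}\label{sec:cone}

We work in Setting~\ref{set:local} until the final proof of this section.

\subsection{Admissible relations}

A \emph{relation} is a vector $\beta\in\ZZ^N$ with $\sum\beta_iv_i=0$, that is,
\begin{equation}\label{eq:relation}
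\sum_{i:\,j\in J_i}\beta_i=0\qquad(1\le j\le d).
\end{equation}
We call $\beta$ \emph{admissible} if its \emph{negative support} $\{i\mid\beta_i<0\}$ is an admissible set.
For a curve $C\subseteq\pi^{-1}(p)$, the vector
\[
[C]=(E_1\cdot C,\dotsc,E_N\cdot C)
\]
is a relation by Lemma~\ref{lem:strata}(1).
It is admissible by Lemma~\ref{lem:strata}(2), since $E_i\cdot C<0$ forces $C\subseteq E_i$.

\begin{lem}\label{lem:degree}
Let $\beta$ be a nonzero admissible relation.
Then its first nonzero entry is negative, and the integer $\deg\beta=-\sum_i2^{N-i}\beta_i$ is positive.
\end{lem}

\begin{proof}
Let $S$ be the negative support, and put $\beta_i^\pm=\max\{\pm\beta_i,0\}$.
For any $h$, equation \eqref{eq:relation} at an element $j\in J_h(S)$ has no negative term with $i>h$.
Hence $\beta_h^+\le\sum_{i<h}\beta_i^-$, which proves the first assertion.
Multiplying by $2^{N-h}$ and summing over $h$, we get
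\[
\sum_h2^{N-h}\beta_h^+\le\sum_i(2^{N-i}-1)\beta_i^-.
\]
Thus $\deg\beta\ge\sum_i\beta_i^->0$.
\end{proof}

\begin{lem}\label{lem:split}
If a set $Q$ is not admissible, then there is a nonzero admissible relation $\gamma\le\one_Q$.
\end{lem}

\begin{proof}
Among the finitely many $t\in\ZZ_{\ge0}^N$ with $\sum t_iv_i=\sum_{i\in Q}v_i$, take the lexicographically largest, and let $S$ be its support.
Suppose that $J_h(S)=\emptyset$.
Then $h\le n$ and $\sum_{i>h}t_iv_i\ge v_h$, so this partial sum can be rewritten as $v_h$ plus a sum of standard basis vectors.
This increases $t_h$ and leaves the earlier entries unchanged, a contradiction.
Hence $S$ is admissible.
In particular $t\ne\one_Q$, and we take $\gamma=\one_Q-t$.
\end{proof}

\subsection{Indecomposable relations}

A nonzero admissible relation is \emph{indecomposable} if it is not the sum of two nonzero admissible relations.

\begin{prop}\label{prop:key}
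Every indecomposable admissible relation $\beta$ equals $[C]$ for an elementary curve $C\subseteq\pi^{-1}(p)$.
\end{prop}

\begin{proof}
Put $P=\{i\mid\beta_i>0\}$.
By Lemma~\ref{lem:degree}, the relation $-\beta$ is not admissible.
So $P$ is not admissible, and $\#P\ge2$.
Among the admissible sets that contain the negative support of $\beta$ and are disjoint from $P$, choose a maximal one $S$, and put $T=S\cup P$.
Then $\beta$ vanishes outside $T$, and by maximality
\begin{equation}\label{eq:maximal}
\text{every admissible set containing $S$ is contained in $T$.}
\end{equation}

\smallskip
\noindent\emph{Step 1: for each $a\in P$, we have $\beta_a=1$, and $T\setminus\{a\}$ is a maximal admissible set.}
Let $Q$ be the union of $S$ and the support of $\beta-\one_{\{a\}}$.
Suppose that $Q$ is not admissible, and take $\gamma$ as in Lemma~\ref{lem:split}.
Outside $S$ we have
\[
\gamma\le\one_Q\le\beta-\one_{\{a\}}.
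\]
So $\beta-\gamma$ is nonzero and has negative support in $S$, contrary to indecomposability.
Hence $Q$ is admissible.
It contains $T\setminus\{a\}$ but cannot contain $P$, so $\beta_a=1$ and $Q=T\setminus\{a\}$.
It is maximal by \eqref{eq:maximal}, as $T$ is not admissible.

\smallskip
\noindent\emph{Step 2: the entries of $\beta$ satisfy \eqref{eq:elementary}.}
Fix distinct $a,b\in P$, and put $W=T\setminus\{a,b\}$.
By Step~1, the sets $W\cup\{a\}$ and $W\cup\{b\}$ are maximal admissible sets, so $\#W=d-1$ by Lemma~\ref{lem:basis}.
For every $i$, the set
\begin{equation}\label{eq:meet}
J_i(T)=J_i(W\cup\{a\})\cap J_i(W\cup\{b\})
\end{equation}
is thus the intersection of two nonempty subsets of $J_i(W)$.
If it contains an element $j$, then \eqref{eq:relation} reads
\begin{equation}\label{eq:earlier}
\beta_i=-\sum_{h<i,\ j\in J_h}\beta_h.
\end{equation}

Let $\beta_{i_0}$ be the first nonzero entry.
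It is negative, so $i_0\in W$.
Equation \eqref{eq:earlier} cannot hold for $i=i_0$, so $J_{i_0}(T)=\emptyset$.
By \eqref{eq:meet}, the set $J_{i_0}(W)$ has at least two elements; in particular $i_0\le n$.
But the $d-1$ sets $J_i(W)$, $i\in W$, are disjoint nonempty subsets of $\{1,\dotsc,d\}$.
\emph{Therefore they cover $\{1,\dotsc,d\}$, and all except $J_{i_0}(W)$ are singletons.}

For $i\in W\setminus\{i_0\}$, it follows from \eqref{eq:meet} that $J_i(T)\ne\emptyset$.
All entries of $\beta$ are at most $1$ by Step~1, so \eqref{eq:earlier} gives
\[
\beta_i\ge-\#\{h<i\mid\beta_h=1\}.
\]
For $i\notin W$, this holds because $\beta_i\ge0$.
Finally, take $j\in J_{i_0}(W\cup\{a\})$.
Apart from $\beta_{i_0}$, the only nonzero term that can occur in \eqref{eq:relation} is $\beta_b=1$.
Hence $\beta_{i_0}=-1$.

\smallskip
\noindent\emph{Step 3: $\beta$ is the class of a curve.}
Put $C=\bigcap_{i\in W}E_i$.
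The $J_i$ with $i\in W$ cover $\{1,\dotsc,d\}$, so every $\pi^*x_j$ vanishes on $C$, and $C=\Phi_W$.
By Lemma~\ref{lem:strata}, $C$ is a smooth connected curve, and $C\cap E_a=\Phi_{W\cup\{a\}}$ is a single reduced point.
By the same lemma and \eqref{eq:maximal}, $C$ meets no $E_i$ with $i\notin T$.
Thus $[C]-\beta$ is a relation supported on $T\setminus\{a\}$, and it is zero by Lemma~\ref{lem:basis}.
Step~2 now says that $C$ is elementary.
\end{proof}

\subsection{Proof of the cone theorem}

\begin{thm}\label{thm:sum}
Every admissible relation is a finite sum of vectors $[C]$ of elementary curves $C\subseteq\pi^{-1}(p)$.
In particular, every curve in $\pi^{-1}(p)$ is numerically equivalent to a sum of such curves.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:degree} and induction on the degree, an admissible relation is a sum of indecomposable ones.
Apply Proposition~\ref{prop:key}, and use \eqref{eq:divisor} for the last assertion.
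\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:cone}]
Each contracted curve lies over a closed point of $\bigcup Z_i$.
By Theorem~\ref{thm:sum}, its class belongs to the cone spanned by the elementary curves.
Since \eqref{eq:elementary} has only finitely many integer solutions, this cone is finitely generated, hence closed.
It therefore equals $\NEb(\tilde X/X)$.
Each extremal ray of a finitely generated cone contains one of the generators.
\end{proof}

\section{Contractions}\label{sec:contractions}

\subsection{Relative base-point-freeness}

Here we use Theorem~\ref{thm:sum} for admissible relations that need not come from a single curve.

\begin{proof}[Proof of Theorem~\ref{intro:contract}(1)]
Let $D$ be a $\pi$-nef Cartier divisor and $q\in\tilde X$ a closed point.
We show that, over a neighborhood of $p=\pi(q)$, the divisor $D$ is linearly equivalent to an effective divisor that misses $q$.
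This is clear unless $p\in\bigcup Z_i$, so we work in Setting~\ref{set:local}.

By Lemma~\ref{lem:strata}(2), the set $\{i\mid q\in E_i\}$ lies in a maximal admissible set $S$.
After shrinking $X$, \eqref{eq:divisor} gives $D\sim\sum_{i=1}^Nm_iE_i$.
For $u\in\ZZ^d$ we have $\Div(\pi^*x^u)=\sum_i\langle u,v_i\rangle E_i$.
By Lemma~\ref{lem:basis}, we may therefore arrange that $m_i=0$ for $i\in S$.

Let $h\notin S$.
Expressing $v_h$ in the basis indexed by $S$ gives a relation $\beta$ supported on $S\cup\{h\}$ with $\beta_h=1$.
It is admissible, so it is a sum of vectors $[C]$.
Hence $m_h=\sum_im_i\beta_i$ is a sum of numbers $D\cdot C\ge0$.
Thus $\sum_{h\notin S}m_hE_h$ is the required divisor.
\end{proof}

\subsection{Contractions of faces and their targets}

The passage from base-point-freeness to contractions is standard, and we argue as in \cite[\S5.2]{Masamura}.

\begin{lem}\label{lem:push}
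In Setting~\ref{set:main}, for $m\in\ZZ^n$ we have
\[
\pi_*\Oc_{\tilde X}\Bigl(\sum_im_iE_i\Bigr)=\bigcap_i\Ic_{Z_i}^{\max\{-m_i,0\}}.
\]
\end{lem}

\begin{proof}
A local section of the left side is a rational function that is regular outside $\bigcup Z_i$, hence regular by normality.
The blowups preceding $\pi_i$ are isomorphisms over the generic point of $Z_i$, so the order along $E_i$ is the order of vanishing at that point.
A regular function has order at least $r\ge0$ there if and only if it lies in $\Ic_{Z_i}^r$, because the sheaves $\Ic_{Z_i}^l/\Ic_{Z_i}^{l+1}$ are locally free on $Z_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:contract}(2)]
The cone is rational polyhedral, so $F$ has an integral supporting divisor $H=-\sum a_iE_i$.
For any such $H$, the ideal $\mathfrak a=\pi_*\Oc_{\tilde X}(H)$ satisfies $\mathfrak a\Oc_{\tilde X}=\Oc_{\tilde X}(H)$ by part (1).
Hence all $a_i\ge0$, and $\mathfrak a=\bigcap\Ic_{Z_i}^{a_i}$ by Lemma~\ref{lem:push}.
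Moreover, $\pi$ factors through a projective birational morphism $g\colon\tilde X\to Y$ to the normalized blowup of $\mathfrak a$.
We have $g_*\Oc_{\tilde X}=\Oc_Y$ by normality, and $\Oc_{\tilde X}(H)=g^*L$, where $L=\mathfrak a\Oc_Y$ is ample over $X$.
So $g$ contracts exactly the $\pi$-contracted curves with $H\cdot C=0$.
\end{proof}

\section{The relative Cox sheaf and flips}\label{sec:cox}

\subsection{The relative Cox sheaf}

The local generators below are the familiar toric ones \cite{Cox}; they also appear in \cite[\S6.1]{Masamura}.

\begin{proof}[Proof of Theorem~\ref{intro:flip}(1)]
By Lemma~\ref{lem:push}, we may view $\Rc$ as a graded subalgebra of $\Oc_X[t_1^{\pm1},\dotsc,t_n^{\pm1}]$.
The assertion is local, and a center that misses the open set under consideration only adjoins $t_i^{\pm1}$.
So we work in Setting~\ref{set:local}.
Flat pullback preserves finite intersections of ideals, so the ideal in Lemma~\ref{lem:push} is generated by the monomials $x^u$ with $u\in\ZZ_{\ge0}^d$ and $m_i+\langle u,v_i\rangle\ge0$ for $i\le n$.
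Put $z_j=x_j\prod_{i\le n,\,j\in J_i}t_i^{-1}\in\Rc$.
Then
\[
x^ut^m=z^u\prod_{i\le n}t_i^{m_i+\langle u,v_i\rangle},
\]
so $z_1,\dotsc,z_d,t_1,\dotsc,t_n$ generate $\Rc$.
\end{proof}

\subsection{Flips}

We use the following standard fact \cite[Lemma~6.2]{KollarMori}, valid in any characteristic.
Let $B$ be a Weil divisor on a normal variety $Y$ such that $\bigoplus_{r\ge0}\Oc_Y(rB)$ is finitely generated.
Then the relative $\Proj$ of this algebra is normal, its morphism to $Y$ is small, projective and birational, and the strict transform of $B$ is $\QQ$-Cartier and ample over $Y$.
Real coefficients are handled by the chamber argument of geometric invariant theory (cf.\ \cite{Thaddeus,HuKeel}), which we spell out.

\begin{proof}[Proof of Theorem~\ref{intro:flip}(2)]
Let $g\colon\tilde X\to Y$, $H$ and $L$ be as in the proof of Theorem~\ref{intro:contract}(2), and write $E(m)=\sum_{i\le n}m_iE_i$.
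A pullback from $X$ does not affect the flip, so by \eqref{eq:divisor} we may assume that $D=E(c)$ with $c\in\RR^n$.

Put $\Ac=\bigoplus_{m\in\ZZ^n}g_*\Oc_{\tilde X}(E(m))$.
Let $s\ne0$ be a section of $L$ over the preimage of an affine open set $U\subseteq X$.
Its nonvanishing locus $Y_s$ is affine, and $\Ac(Y_s)=\Rc(U)[1/s]$ is finitely generated by part (1).
Cover $Y$ by finitely many such sets, and fix finitely many nonzero homogeneous generators of each algebra $\Ac(Y_s)$.

For $m\in\ZZ^n$, the algebra $\bigoplus_{r\ge0}\Ac_{rm}$ is finitely generated by Gordan's lemma.
As $g$ is small, it equals $\bigoplus_{r\ge0}\Oc_Y(r\,g_*E(m))$.
Its relative $\Proj$ is therefore a normal small modification $Y^m\to Y$ on which the strict transform of $E(m)$ is $\QQ$-Cartier and relatively ample.

Over $Y_s$, the variety $Y^m$ is covered by the charts $\Spec\Ac(Y_s)[1/f]_0$, where $f$ runs over the monomials in the generators whose degree is a positive integral multiple of $m$.
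Such a chart depends only on the set $G$ of generators occurring in $f$.
A set $G$ arises in this way exactly when $m\in\sum_{y\in G}\RR_{>0}\deg y$.
Hence, as a birational model over $Y$, the variety $Y^m$ depends only on the signs at $m$ of finitely many rational linear forms.

The real vectors with the same signs as $c$ form a relatively open rational polyhedral cone.
So $c$ is a positive linear combination of integer vectors $m$ in this cone, and these all give the same model $Y^+$.
On $Y^+$, the strict transform of $D$ is a positive combination of relatively ample $\QQ$-Cartier divisors.
Thus $Y^+\to Y$ is a $D$-flip.
\end{proof}

\end{document}
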